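\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amscd}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cosupp}{cosupp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tot}{tot}
\newcommand{\Lotimes}{\otimes_R^{\mathrm L}}
\newcommand{\kos}{/\!\!/}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title[Mayer--Vietoris triangles and cosupport]{A short proof of the Mayer--Vietoris theorem for localization functors with cosupport}
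\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a commutative Noetherian ring $R$, Nakamura and Yoshino obtained a Mayer--Vietoris triangle for the localization functors $\lambda^W$ attached to subsets $W$ of $\Spec R$. We derive it from the universal property of $\lambda^W$ and a single Koszul object. The argument covers both of their hypotheses at once, and it works under a weaker condition, which we show to be necessary. We also give a direct proof of their description of $\lambda^W$ by \v{C}ech complexes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We fix a commutative Noetherian ring $R$ and work in the unbounded derived category $\cD=D(\Mod R)$. For a prime ideal $\fp$, put $\kappa(\fp)=R_\fp/\fp R_\fp$. The support and the cosupport of $X\in\cD$ are the sets
\begin{align*}
\supp X&=\{\,\fp\in\Spec R\mid \kappa(\fp)\Lotimes X\neq0\,\},\\
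\cosupp X&=\{\,\fp\in\Spec R\mid \Ext^*_R(\kappa(\fp),X)\neq0\,\},
\end{align*}
where $\Ext^i_R(Y,X)=\Hom_\cD(Y,X[i])$. Given $W\subseteq\Spec R$, let $\cL_W$ (resp.\ $\cC^W$) be the full subcategory of complexes whose support (resp.\ cosupport) lies in $W$. The inclusion $\cL_W\hookrightarrow\cD$ has a right adjoint $\gamma_W$, with counit $\varepsilon_W$, and the inclusion $\cC^W\hookrightarrow\cD$ has a left adjoint $\lambda^W$, with unit $\eta^W$; see \cite{K}. Nakamura and Yoshino \cite{NY} named $\lambda^W$ \emph{the localization functor with cosupport in $W$}. Localization at a multiplicatively closed set and derived adic completion are both of this form.

The main theorem of \cite{NY} (Theorem 1.3, restated there as Theorem 3.15) recovers $\lambda^W$ from $\lambda^{W_0}$ and $\lambda^{W_1}$ when $W=W_0\cup W_1$ and either
\begin{itemize}
\item[(1)] $W_0$ is specialization-closed in $W$, or
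\item[(2)] $W_1$ is generalization-closed in $W$.
\end{itemize}
The two subsets may overlap, and their dimensions may be infinite. We shall use the condition
\begin{equation}\label{condition}
V(\fp)\cap W\subseteq W_0\quad\text{for every }\fp\in W\setminus W_1 .
\end{equation}
It holds in case (1) because such a $\fp$ lies in $W_0$, and in case (2) because $V(\fp)$ does not meet $W_1$. Hence the following statement contains their theorem.

\begin{theorem}[Theorem \ref{main} and Proposition \ref{converse}]\label{intro}
Let $W=W_0\cup W_1\subseteq\Spec R$. For $X\in\cD$, consider the morphisms
\begin{equation}\label{sequence}
\begin{CD}
\lambda^WX@>f>>\lambda^{W_1}X\oplus\lambda^{W_0}X@>g>>\lambda^{W_1}\lambda^{W_0}X
\end{CD}
\end{equation}
given, under the canonical identifications $\lambda^{W_i}\lambda^W\cong\lambda^{W_i}$, by
\[
f=\begin{pmatrix}\eta^{W_1}\lambda^WX\\[3pt] \eta^{W_0}\lambda^WX\end{pmatrix},\qquad
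g=\begin{pmatrix}\lambda^{W_1}\eta^{W_0}X&\ -\eta^{W_1}\lambda^{W_0}X\end{pmatrix}.
\]
Then \eqref{sequence} extends to a triangle for every $X$ if and only if \eqref{condition} holds.
\end{theorem}

The proof in \cite{NY} rests on Neeman's classification of localizing subcategories \cite{N}. It passes through the equality ${}^\perp\cC^V=\cC^{V^c}$ and the adjunction $(\gamma_V,\lambda^V)$ for specialization-closed $V$. It then establishes the rule $\lambda^{W_0}\lambda^{W_1}\cong\lambda^{W_0\cap W_1}$, by separate arguments in the two cases, and finally tests a comparison morphism against each of $\lambda^{W_0}$ and $\lambda^{W_1}$.

The shortest other route that we know applies when $W_0\cap W_1=\emptyset$. Bellumat \cite[\S3]{Be} shows that $\lambda^{W_0}\lambda^{W_1}=0$ in this case, using compact objects in a stratified tensor triangulated category. One can then run the proof of the fracture square of homotopy theory, see Bauer \cite{Ba} or Antol\'{\i}n-Camarena and Barthel \cite[\S3]{AB}. This vanishing fails as soon as the subsets meet. There is also a fracture square for a localization which preserves the acyclic objects of another one, see for instance \cite[Proposition 2.19]{J}, but that hypothesis has to be verified. These results concern localizations defined by tensor products, so Neeman's theorem is used again to apply them to $\lambda^W$.

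Our proof of the triangle needs none of these results. Supports and tensor products do not occur in it, nor does the functor $\lambda^{W_0}\lambda^{W_1}$, and there is no division into cases. A Koszul object shows that the cone of $f$ lies in $\cC^{W_1}$, and the universal property of $\lambda^{W_1}$ then identifies the cone. The two techniques are not new. The Koszul argument is adapted from Benson, Iyengar and Krause \cite[Lemma 4.12, Theorem 4.13]{BIK} and is akin to Bellumat's, while the identification is the formal step common to fracture squares. Both are carried out in full below.

Section 2 contains the one lemma that we need, and Section 3 proves the triangle and its analogue for $\gamma_W$. The remaining sections are complements. In Section 4, we show that \eqref{condition} is necessary. In Section 5, we reprove the \v{C}ech complex formulas of \cite{NY}, without induction on the number of slices and without the structure theory of cotorsion flat modules.

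\section{Localization functors and Koszul objects}

In this section, we spell out the universal property of $\lambda^W$ and prove the key lemma.\medskip

Write ${}^\perp\cC^W=\{\,X\in\cD\mid\Hom_\cD(X,\cC^W)=0\,\}$. Both $\cC^W$ and ${}^\perp\cC^W$ are triangulated subcategories. An object lying in both has zero identity morphism, so it is zero.

We call a morphism $u$ a \emph{$W$-equivalence} if $\Hom_\cD(u,Z)$ is bijective for all $Z\in\cC^W$. By the long exact sequence, this means that the cone of $u$ lies in ${}^\perp\cC^W$; by adjunction and Yoneda's lemma, it means that $\lambda^Wu$ is invertible. The universal property of the unit reads as follows:
\begin{equation}\label{universal}
\parbox{0.82\textwidth}{$\eta^WX$ is a $W$-equivalence from $X$ to an object of $\cC^W$, and it is the only one up to a unique isomorphism of the target.}
\end{equation}
For $U\subseteq W$, every $W$-equivalence is a $U$-equivalence. Thus $\lambda^U\eta^W$ is invertible, and this is the identification $\lambda^U\lambda^W\cong\lambda^U$ used in Theorem \ref{intro}.

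\begin{lemma}\label{key}
Let $U\subseteq\Spec R$ and $F\in{}^\perp\cC^U$. If $\fp$ is a prime ideal such that $V(\fp)\cap\cosupp F\subseteq U$, then $\fp\notin\cosupp F$.
\end{lemma}

\begin{proof}
For $x\in R$ and $Y\in\cD$, let $Y\kos x$ be the cone of $x\colon Y\to Y$. On $\Ext^*_R(\kappa(\fq),Y)$, the element $x$ acts as zero if $x\in\fq$, and bijectively otherwise. Hence the long exact sequence gives
\[
\cosupp(Y\kos x)=V(x)\cap\cosupp Y .
\]
Write $\fp=(x_1,\dots,x_r)$ and put $G=(\cdots(F\kos x_1)\cdots)\kos x_r$. Then $G\in{}^\perp\cC^U$, since it is built from $F$ by cones. Also $\cosupp G=V(\fp)\cap\cosupp F\subseteq U$, that is, $G\in\cC^U$. Therefore $G=0$, and $V(\fp)\cap\cosupp F$ is empty.
\end{proof}

\section{Mayer--Vietoris triangles}

We are ready for the main theorem.

\begin{theorem}\label{main}
If $W=W_0\cup W_1$ satisfies \eqref{condition}, then every $X\in\cD$ admits a triangle
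\[
\begin{CD}
\lambda^WX@>f>>\lambda^{W_1}X\oplus\lambda^{W_0}X@>g>>\lambda^{W_1}\lambda^{W_0}X@>>>\lambda^WX[1],
\end{CD}
\]
with $f$ and $g$ as in Theorem \ref{intro}.
\end{theorem}

\begin{proof}
Abbreviate $\lambda_i=\lambda^{W_i}$ and $\eta_i=\eta^{W_i}$. The sequence \eqref{sequence} is natural in $X$, and $\lambda^W$, $\lambda_0$, $\lambda_1$ all invert $\eta^WX$. We may thus assume that $X=\lambda^WX$, so that $f$ has components $\eta_1X$ and $\eta_0X$. Complete $f$ to a triangle
\[
\begin{CD}
X@>f>>\lambda_1X\oplus\lambda_0X@>(a\ \ -b)>>C@>>>X[1].
\end{CD}
\]

We first show that $C\in\cC^{W_1}$. The cone $F$ of $\eta_0X$ lies in $\cC^W\cap{}^\perp\cC^{W_0}$. By \eqref{condition} and Lemma \ref{key}, no prime of $W\setminus W_1$ belongs to $\cosupp F$, so $F\in\cC^{W_1}$. For $\fp\notin W_1$, the functor $\Ext^*_R(\kappa(\fp),-)$ therefore inverts $\eta_0X$. As it kills $\lambda_1X$, it inverts $f$, and hence it kills $C$.

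Next we identify $C$, $a$ and $b$. Let $Z\in\cC^{W_1}$. Since $\Hom_\cD(\eta_1X,Z[i])$ is bijective for all $i$, the triangle yields an exact sequence
\[
0\to\Hom_\cD(C,Z)\to\Hom_\cD(\lambda_1X,Z)\oplus\Hom_\cD(\lambda_0X,Z)\xrightarrow{f^*}\Hom_\cD(X,Z)\to0,
\]
in which $f^*$ is bijective on the first summand. So the kernel of $f^*$ projects bijectively onto the second summand, which says that $b$ is a $W_1$-equivalence. By \eqref{universal}, we may take $C=\lambda_1\lambda_0X$ and $b=\eta_1\lambda_0X$. Then
\[
a\circ\eta_1X=b\circ\eta_0X=\lambda_1\eta_0X\circ\eta_1X,
\]
and $a=\lambda_1\eta_0X$ because $\eta_1X$ is a $W_1$-equivalence. Thus $(a\ \ -b)=g$.
\end{proof}

\begin{remark}
Apart from the existence of the adjoints, we have used only that $\cD$ is an $R$-linear triangulated category and that each $\Ext^*_R(\kappa(\fp),-)$ is an $R$-linear cohomological functor with values in $\kappa(\fp)$-vector spaces. The same is true of $\cD^{\mathrm{op}}$ and the $\kappa(\fp)$-duals of the functors $H^*(\kappa(\fp)\Lotimes-)$, with $\cL_W$ and $\gamma_W$ in the roles of $\cC^W$ and $\lambda^W$. Under \eqref{condition}, we therefore obtain a triangle
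\[
\gamma_{W_1}\gamma_{W_0}X\longrightarrow\gamma_{W_1}X\oplus\gamma_{W_0}X\longrightarrow\gamma_WX\longrightarrow\gamma_{W_1}\gamma_{W_0}X[1].
\]
The first morphism has components $\gamma_{W_1}\varepsilon_{W_0}X$ and $-\varepsilon_{W_1}\gamma_{W_0}X$, and the second has components $\varepsilon_{W_i}\gamma_WX$. This contains \cite[Theorem 3.22]{NY}.
\end{remark}

\begin{example}
Let $W$ be a chain $\fp_0\subsetneq\fp_1\subsetneq\fp_2\subsetneq\fp_3$, and put $W_0=W\setminus\{\fp_1\}$ and $W_1=W\setminus\{\fp_2\}$. Then \eqref{condition} holds, although (1) and (2) of the introduction both fail.
\end{example}

\section{Necessity of the condition}

In this section, we prove the converse of Theorem \ref{main}. We begin with some complexes whose cosupport is at most one point.\medskip

Let $Y$ be a complex of $\kappa(\fp)$-vector spaces. If $\fq\neq\fp$, an element lying in just one of $\fp$ and $\fq$ acts on $\Ext^*_R(\kappa(\fq),Y)$ both as zero and bijectively. Hence $Y\in\cC^{\{\fp\}}$. Moreover $Y$ is isomorphic in $\cD$ to a direct sum of shifts of $\kappa(\fp)$, so $Y\in{}^\perp\cC^U$ whenever $\fp\notin U$.

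As in \cite{NY}, for a subset $U$ of $\Spec R$ and an $R$-module $M$, we put
\[
\bar\lambda^UM=\prod_{\fp\in U}\varprojlim_n M_\fp/\fp^nM_\fp .
\]
This functor is applied to complexes termwise.

\begin{lemma}\label{complete}
We have $\bar\lambda^UX\in\cC^U$ for every complex $X$ of $R$-modules.
\end{lemma}

\begin{proof}
Let $\fp\in U$. The complex $Y_n=X_\fp/\fp^nX_\fp$ has a finite filtration whose quotients are complexes of $\kappa(\fp)$-vector spaces, so $Y_n\in\cC^U$. The maps $Y_{n+1}\to Y_n$ are surjective, so there is an exact sequence $0\to\varprojlim Y_n\to\prod Y_n\to\prod Y_n\to0$. The lemma follows because $\cC^U$ is closed under products.
\end{proof}

The module $Q/A$ in the next proof is the usual example of a torsion module with the generic point in its cosupport; compare \cite[\S1]{Z}.

\begin{proposition}\label{converse}
If $W=W_0\cup W_1$ does not satisfy \eqref{condition}, then there is an $R$-module $X$ for which \eqref{sequence} does not extend to a triangle.
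\end{proposition}

\begin{proof}
Choose $\fp\subseteq\fq$ in $W$ with $\fp\notin W_1$ and $\fq\notin W_0$; necessarily $\fp\neq\fq$. Every Noetherian local domain other than a field is dominated by a discrete valuation ring \cite[Tag 00PH]{St}. After completing, we get a complete discrete valuation ring $A$ dominating $R_\fq/\fp R_\fq$. Let $t$ be a uniformizer and $Q$ the quotient field of $A$, and put $X=Q/A$.

We have $A\cong\bar\lambda^{\{\fq\}}A\in\cC^{\{\fq\}}$, while $Q$ is a non-zero $\kappa(\fp)$-vector space and has cosupport $\{\fp\}$. Hence $\fp\in\cosupp X\subseteq\{\fp,\fq\}$. In particular $X\in\cC^W$ and $X\notin\cC^{W_1}$.

On the other hand, $X_n=t^{-n}A/A$ has a finite filtration with $\kappa(\fq)$-vector spaces as quotients, so $X_n\in{}^\perp\cC^{W_0}$. The exact sequence $0\to\bigoplus X_n\to\bigoplus X_n\to X\to0$ gives $X\in{}^\perp\cC^{W_0}$, that is, $\lambda^{W_0}X=0$. A triangle extending \eqref{sequence} would now force $X\cong\lambda^{W_1}X\in\cC^{W_1}$, a contradiction.
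\end{proof}

\section{\v{C}ech complexes}

In this section, we prove \cite[Corollary 7.9]{NY} and \cite[Proposition 8.5]{NY} by one argument. The cancellation of terms in it is the one familiar from fracture cubes \cite[\S3]{AB}; see also the adelic cube of Balchin and Greenlees \cite{BG}.

\begin{notation}
Let $W=W_0\sqcup\dots\sqcup W_n$ be a system of slices in the sense of \cite[Definition 7.6]{NY}. Thus $\fp\in W_j$, $\fq\in W_i$ and $\fp\subsetneq\fq$ imply $i<j$. Put $\bar\lambda_i=\bar\lambda^{W_i}$. The \v{C}ech complex $L$ is the complex of functors with terms
\[
L^m=\prod_{0\le i_0<\dots<i_m\le n}\bar\lambda_{i_m}\cdots\bar\lambda_{i_0}\qquad(0\le m\le n).
\]
Its differential inserts $\bar\lambda_{i_s}$ by means of the natural map $\id\to\bar\lambda_{i_s}$, with sign $(-1)^s$. Allowing the empty sequence of indices gives the augmented complex $\tilde L$, with $\tilde L^{-1}=\id$. For a complex $X$, the augmentation is a chain map $\ell X\colon X\to\tot LX$ with cone $\tot\tilde LX$.
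\end{notation}

We include a proof of the following standard fact.

\begin{lemma}\label{flat}
Let $F$ be a flat $R$-module and $U\subseteq\Spec R$. Then $\bar\lambda^UF$ is flat, and the natural map $(\bar\lambda^UF)\otimes_RM\to\bar\lambda^U(F\otimes_RM)$ is bijective for every finitely generated $R$-module $M$.
\end{lemma}

\begin{proof}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of finitely generated modules, and let $\fp\in U$. Tensor the exact sequences
\[
0\to M'/(M'\cap\fp^kM)\to M/\fp^kM\to M''/\fp^kM''\to0
\]
with $F_\fp$ and take the limit over $k$. Exactness is preserved, as the transition maps are surjective. By the Artin--Rees lemma, the filtrations $M'\cap\fp^kM$ and $\fp^kM'$ give the same limit. Hence $M\mapsto\bar\lambda^U(F\otimes_RM)$ is exact on finitely generated modules. A finite presentation of $M$ now gives the bijection, and flatness follows.
\end{proof}

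Unlike the preceding sections, the next proof uses Neeman's theorem \cite[Theorem 2.8]{N}: for any subset $U$, the localizing subcategory $\cL_U$ is generated by the $\kappa(\fp)$ with $\fp\in U$. In particular, a complex whose support misses $W$ lies in ${}^\perp\cC^W$.

\begin{theorem}\label{cech}
Let $X$ be a complex each of whose terms has the form $F\otimes_RM$, with $F$ flat and $M$ finitely generated. Then there is an isomorphism $\lambda^WX\cong\tot LX$ in $\cD$ which carries $\eta^WX$ to $\ell X$.
\end{theorem}

\begin{proof}
The complex $\tot LX$ has a finite filtration with quotients $(L^mX)[-m]$, so it lies in $\cC^W$ by Lemma \ref{complete}. Put $C=\tot\tilde LX$. By \eqref{universal} and Neeman's theorem, it suffices to show that $\kappa(\fp)\Lotimes C=0$ for each $j$ and each $\fp\in W_j$.

Let $G$ be flat. No prime of $W_j\cup\dots\cup W_n$ contains $\fp$ properly, so Lemma \ref{flat} gives
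\[
(\bar\lambda_iG)\otimes_RR/\fp\cong\bar\lambda_i(G/\fp G)\cong
\begin{cases}G\otimes_R\kappa(\fp)&\text{if }i=j,\\ 0&\text{if }i>j.\end{cases}
\]
Thus $\kappa(\fp)\otimes_R-$ inverts $G\to\bar\lambda_jG$ and kills $\bar\lambda_iG$ for $i>j$.

For flat $F$, the same lemma shows that $\tilde LF$ is a bounded complex of flat modules. In $\kappa(\fp)\otimes_R\tilde LF$, the factors with $i_m>j$ vanish. What remains is, up to signs and a shift, the cone of an isomorphism from the factors with all indices less than $j$ to those with $i_m=j$. So this complex is acyclic. Since $\tilde L(F\otimes_RM)\cong(\tilde LF)\otimes_RM\cong(\tilde LF)\Lotimes M$, we get
\[
\kappa(\fp)\Lotimes\tilde LX^r=0\quad\text{for all }r\in\mathbb Z.
\]

To pass to the total complex, let $K$ be the Koszul complex over $R_\fp$ on generators of $\fp$. It is a bounded complex of flat modules with cohomology of finite length over $R_\fp$, so it is finitely built from shifts of $\kappa(\fp)$. Hence the complexes $K\otimes_R\tilde LX^r$ are acyclic. They are concentrated in a finite range of degrees independent of $r$, so their total complex $K\otimes_RC$ is acyclic too. Finally $\kappa(\fp)$ is a direct summand of $\kappa(\fp)\otimes_RK$, whence $\kappa(\fp)\Lotimes C$ is a direct summand of $\kappa(\fp)\Lotimes(K\otimes_RC)=0$.
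\end{proof}

\begin{remark}
If in addition $\cosupp X\subseteq W$, then $\ell X$ is a quasi-isomorphism. The terms of $\tot LX$ lie in $\cC^W$, and they are products of modules $(\bar\lambda^{\{\fq\}}G)\otimes_RM$ with $G$ flat and $M$ finitely generated. Such modules are pure-injective, by the argument of \cite[\S9]{NY}, which we do not shorten. Namely, $\bar\lambda^{\{\fq\}}G\cong\Hom_R(E,I)$, where $E$ is the injective hull of $R/\fq$ and $I$ is a direct sum of copies of $E$ \cite[Theorem 3.4.1, Lemma 6.7.4]{EJ}. Its tensor product with $M$ is the pure-injective module $\Hom_R(\Hom_R(M,E),I)$. This recovers \cite[Theorem 9.2]{NY}.
\end{remark}

\end{document}
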